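\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[comma,authoryear,round]{natbib}
\usepackage{hyperref}

\newtheoremstyle{upright}{}{}{}{}{}{.}{ }{\underline{\thmname{#1}\thmnumber{ #2}}}
\newtheoremstyle{slanted}{}{}{\itshape}{}{}{.}{ }{\underline{\thmname{#1}\thmnumber{ #2}}}
\theoremstyle{upright}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}[defi]{Remark}
\newtheorem{lemma}[defi]{Lemma}
\theoremstyle{slanted}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\\*}

\title{A short proof of the hydrodynamic limit of the Symmetric Exclusion Process
on a compact Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

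\begin{document}
\maketitle

\begin{abstract}
Van Ginkel and Redig showed that, on grids whose graph Laplacians approximate the
Laplace--Beltrami operator, the empirical measure of the symmetric exclusion process converges
in path space to the heat flow. We prove their theorem, under the same hypotheses, by one
application of Dynkin's formula to the squared error in an eigenmode of the manifold. The proof
needs no tightness argument, no uniqueness theorem for weak solutions and no convergence of
semigroups.
\end{abstract}

\section{Introduction}

A hydrodynamic limit is a law of large numbers for the density of an interacting particle system.
For the symmetric exclusion process (SEP) the limit is the heat equation, and the textbook proof
has three stages; see \citet[Chapter 4]{KL} or \citet{Set}. One proves that the laws of the
empirical trajectories are tight, shows with a martingale that their limit points are carried by
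weak solutions, and proves that there is only one weak solution. \citet{GR} carried out this
programme on a compact Riemannian manifold. The extensions to non-compact manifolds by
\citet{JRV} and \citet{IKT} follow the same plan, with uniqueness assumed in the former and
proved in the latter. A second method goes back to \citet{Nagy} and is presented in general form
by \citet{Fag}. It takes convergence of the one-particle semigroups as its input and gives the
limit at a fixed time. To reach path space one again adds a tightness argument, as in \citet{RSS}.

Our aim is to give a direct proof of the main theorem of \citet{GR}. Their hypothesis makes each
eigenfunction of the Laplace--Beltrami operator an approximate eigenfunction of the graph
Laplacian. We test the difference between the empirical measure and the heat flow against such a
function, and find that the drift of its square is at most $o(1)$, in every configuration.
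Stopping when the difference first becomes large then controls a whole time interval. Since the
eigenfunctions span a dense subspace of the continuous functions, this is the entire proof. We
never take a limit point, so there is nothing to prove about the existence, continuity or
uniqueness of one.

The ingredients are classical, and what we contribute is their combination. The computations of
the drift and the jumps of a linear statistic are the usual ones, which also appear in
\citet{GR}. Second moment estimates for an eigenfunction are the basis of the method of
\citet{Wil}. The closest argument that we know is that of \citet{LST}, who use Fourier modes to
compare one-dimensional exclusion with the heat equation, uniformly in time. Those two works use
exact and explicit eigenfunctions of the discrete Laplacian, whereas we use no information about
the spectrum of the grid. Comparing a Markov chain directly with its limiting differential
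equation goes back to \citet{Kur}, and the stopping argument is the finite-time Lyapunov estimate
of \citet{Kus}.

In section~\ref{sec:grids} we recall the notion of uniformly approximating grids and, for
completeness, check that the random grids of \citet{GR} have this property. In
section~\ref{sec:hydro} we define the process and state the theorem. Its proof is
section~\ref{sec:proof}. No result of \citet{GR} is used.

\section{Uniformly approximating grids}\label{sec:grids}

\subsection{Model}

Let $M$ be a complete, connected, smooth Riemannian manifold without boundary, with dimension
$n\geq1$, distance $d$, volume measure $V$ and Laplace--Beltrami operator $\Delta_M$. For each $N$
we are given a grid $G^N=\{p_1,\dots,p_N\}\subset M$ and rates $c_{ij}=c_{ji}\geq 0$, which depend
on $N$. The rates include the rescaling of time: in the notation of \citet[Section 4]{GR},
$c_{ij}=a(N)W^N_{ij}$. For a function $u$ on $G^N$ or on $M$ we write $u_i=u(p_i)$ and
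\begin{equation*}
  (\Delta_Nu)_i=\sum_{j=1}^Nc_{ij}(u_j-u_i).
\end{equation*}
Interchanging $i$ and $j$ in the terms with the factor $u_j$ gives the summation by parts formula
\begin{equation}\label{parts}
  \frac12\sum_{i,j}c_{ij}(u_j-u_i)(v_j-v_i)=-\sum_iu_i(\Delta_Nv)_i.
\end{equation}

\begin{defi}
The grids, with their rates, are \emph{uniformly approximating} if for every $\phi\in C^\infty(M)$
\begin{equation}\label{approx}
  E_N(\phi):=\frac1N\sum_{i=1}^N\bigl|(\Delta_N\phi)_i-\Delta_M\phi(p_i)\bigr|
  \longrightarrow0\qquad(N\to\infty).
\end{equation}
\end{defi}

\begin{rmk}\label{compact}
\citet{GR} work on a compact manifold, although their theorem is worded for a complete one. The
two statements are the same, because \eqref{approx} forces compactness. Indeed, every connected
non-compact Riemannian manifold carries a smooth function $\phi$ with $\Delta_M\phi>1$ everywhere
\citep[Theorem 1.1]{NR}. Taking $u=1$ in \eqref{parts} gives $\sum_i(\Delta_N\phi)_i=0$, so this
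function would have $E_N(\phi)>1$ for all $N$. The non-compact theorems of \citet{JRV} and
\citet{IKT} allow infinite graphs and use compactly supported test functions. We do not reprove
those.
\end{rmk}

From now on $M$ is therefore compact, and we put $\bar V=V/V(M)$.

\subsection{Example grid}

The theorem takes \eqref{approx} as a hypothesis, so its proof does not depend on this subsection.
We include the construction of \citet{GR}, with a condensed form of their verification, so that
the result for random grids is self-contained too. Let $w_N$ be the Kantorovich distance between
$\frac1N\sum_i\delta_{p_i}$ and $\bar V$, i.e.\ the supremum of
$\frac1N\sum_ig(p_i)-\int g\,\dd\bar V$ over all $1$-Lipschitz functions $g$. Let
$k:[0,\infty)\to[0,\infty)$ be Lipschitz, not identically zero, and supported in $[0,\alpha]$.

\begin{prop}
Suppose that $w_N\to0$, and choose $\epsilon=\epsilon(N)\to0$ with $\epsilon^{-n-2}w_N\to0$. Then
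\eqref{approx} holds for
\begin{equation*}
  c_{ij}=\frac{k(d(p_i,p_j)/\epsilon)}{CN\epsilon^{n+2}},\qquad
  C=\frac1{2nV(M)}\int_{\R^n}k(|v|)|v|^2\,\dd v.
\end{equation*}
If $p_1,p_2,\dots$ are independent with law $\bar V$, then $w_N\to0$ almost surely.
\end{prop}

\begin{proof}
Fix a smooth $\phi$ and put $g_p(q)=k(d(p,q)/\epsilon)(\phi(q)-\phi(p))$. The first factor is
bounded and has Lipschitz constant $O(1/\epsilon)$. The second is Lipschitz, and is $O(\epsilon)$
wherever the first is non-zero. So $g_p$ has Lipschitz constant $O(1)$, and
\begin{equation*}
  C(\Delta_N\phi)_i=\epsilon^{-n-2}\int_Mg_{p_i}\,\dd\bar V+O(\epsilon^{-n-2}w_N).
\end{equation*}
Once $\alpha\epsilon$ is below the injectivity radius we may substitute $q=\exp_p(\epsilon v)$,
$|v|\leq\alpha$, with Jacobian $\epsilon^n(1+O(\epsilon^2))$. Taylor's formula along geodesics gives
\begin{equation*}
  \epsilon^{-n-2}\int_Mg_p\,\dd\bar V=\frac1{V(M)}\int_{T_pM}k(|v|)
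  \Bigl(\frac1\epsilon\langle\nabla\phi(p),v\rangle
  +\frac12\operatorname{Hess}_p\phi(v,v)\Bigr)\dd v+O(\epsilon).
\end{equation*}
By rotational symmetry the right hand side is $C\Delta_M\phi(p)+O(\epsilon)$. All error terms are
uniform in $p$, since $M$ is compact and $\exp$ is smooth on $TM$. This proves \eqref{approx}.

The last assertion is the usual Glivenko--Cantelli argument. By the Arzel\`a--Ascoli theorem, the
$1$-Lipschitz functions that vanish at a fixed point have a finite $r$-net in $C(M)$ for each
$r>0$. The strong law of large numbers, applied to the members of the net, gives
$\limsup_Nw_N\leq2r$ almost surely.
\end{proof}

\section{Hydrodynamic limit of the SEP}\label{sec:hydro}

\subsection{Symmetric Exclusion Process}

A configuration is an element $\eta\in\{0,1\}^{G^N}$, where $\eta_i=1$ means that $p_i$ is
occupied. Let $\eta^{ij}$ be $\eta$ with the values at $p_i$ and $p_j$ exchanged. The SEP
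$(\eta^N_t)_{t\geq0}$ is the right-continuous Markov chain on this finite set with generator
\begin{equation*}
  L^Nh(\eta)=\frac12\sum_{i,j}c_{ij}\bigl(h(\eta^{ij})-h(\eta)\bigr).
\end{equation*}
Its empirical measure is $\mu^N_t=\frac1N\sum_i\eta^N_t(p_i)\delta_{p_i}$, which has mass at most $1$.

\subsection{Hydrodynamic limit}

\head{Path space}
Write $\mu(f)=\int f\,\dd\mu$. The vague topology on the space $R(M)$ of Radon measures on $M$ is
given by the metric
\begin{equation*}
  d_R(\mu,\nu)=\sum_{j\geq1}2^{-j}\bigl(1\wedge|\mu(f_j)-\nu(f_j)|\bigr),
\end{equation*}
where $(f_j)$ is a dense sequence in $C(M)$. We give $D([0,\infty),R(M))$ the Skorokhod metric
$d_S$ of \citet[Section 3.5]{EK}. Choosing the identity as the time change in its definition shows
that
\begin{equation}\label{skor}
  d_S(\gamma,\gamma')\leq\sup_{t\leq T}d_R(\gamma_t,\gamma'_t)+\e^{-T}\qquad\text{for every }T>0.
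\end{equation}

\head{The limiting trajectory}
Given a measurable profile $\rho_0:M\to[0,1]$, let $\rho_t=\e^{t\Delta_M}\rho_0$ be the solution
of the heat equation $\partial_t\rho=\Delta_M\rho$ that starts from $\rho_0$, and put
$\mu_t=\rho_t\,\dd\bar V$. This is a continuous path of measures of mass at most $1$. Since the
heat semigroup is self-adjoint,
\begin{equation}\label{mode}
  \mu_t(\phi)=\e^{-\lambda t}\mu_0(\phi)\qquad\text{whenever }\Delta_M\phi=-\lambda\phi.
\end{equation}

\head{Main result}
The following is Theorem 4.2 of \citet{GR}, in the numbering of the arXiv version.

\begin{thm}\label{main}
Let $\eta^N$ be the SEP on uniformly approximating grids in $M$. Suppose that
$\mu_0^N(f)\to\int f\rho_0\,\dd\bar V$ in probability for every $f\in C(M)$. Then for every $T>0$
and $f\in C(M)$
\begin{equation}\label{goal}
  S_N(f):=\sup_{t\leq T}\bigl|\mu^N_t(f)-\mu_t(f)\bigr|\longrightarrow0\qquad\text{in probability},
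\end{equation}
and $(\mu^N_t)_{t\geq0}$ converges to $(\rho_t\,\dd\bar V)_{t\geq0}$ in probability in
$D([0,\infty),R(M))$.
\end{thm}

\subsection{Convergence result}\label{sec:proof}

\head{Two standard facts}
The first is Dynkin's formula. If $\eta_t$ is a finite-state Markov chain with generator $L$, the
function $h(t,\eta)$ is smooth in $t$, and $\tau$ is a bounded stopping time, then
\begin{equation}\label{dynkin}
  \E\,h(\tau,\eta_\tau)=\E\,h(0,\eta_0)+\E\int_0^\tau(\partial_t+L)h(t,\eta_t)\,\dd t.
\end{equation}
This is optional stopping applied to \citet[Appendix 1, Lemma 5.1]{KL}.

The second is that on a compact manifold the smooth real eigenfunctions,
$\Delta_M\phi=-\lambda\phi$ with $\lambda\geq0$, span a dense subspace of $C(M)$. Indeed, they
contain an orthonormal basis of $L^2$, and $\|g\|_\infty\leq K\|(1-\Delta_M)^ng\|_{L^2}$ for some
constant $K$ and all smooth $g$ \citep[Chapters 7 and 10]{Gri}. As $(1-\Delta_M)^n$ commutes with
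taking partial sums, the eigenfunction expansion of every smooth function converges uniformly, and
smooth functions are dense in $C(M)$.

\head{One eigenfunction}
All the work is in the following estimate.

\begin{lemma}\label{key}
Let $\Delta_M\phi=-\lambda\phi$ and $\|\phi\|_\infty\leq1$, and put
$Z_t=\mu^N_t(\phi)-\mu_t(\phi)$. For all $r,T>0$,
\begin{equation*}
  r^2\,\p\Bigl(\sup_{t\leq T}|Z_t|>r\Bigr)\leq\E Z_0^2+T\Bigl(5E_N(\phi)+\frac\lambda N\Bigr).
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{mode} we have $Z_t=z(t,\eta^N_t)$, where
\begin{equation*}
  z(t,\eta)=\frac1N\sum_i\eta_i\phi_i-\e^{-\lambda t}\mu_0(\phi),\qquad|z|\leq2.
\end{equation*}
The exchange $\eta\mapsto\eta^{ij}$ changes $z$ by
$J_{ij}=-\frac1N(\eta_j-\eta_i)(\phi_j-\phi_i)$. We use \eqref{parts} with $v=\phi$, first for
$u=\eta$ and then for $u=\phi$:
\begin{align*}
  \bigl|(\partial_t+L^N)z+\lambda z\bigr|
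   &=\Bigl|\frac1N\sum_i\eta_i\bigl((\Delta_N\phi)_i+\lambda\phi_i\bigr)\Bigr|\leq E_N(\phi),\\
  \frac12\sum_{i,j}c_{ij}J_{ij}^2
   &\leq\frac1{2N^2}\sum_{i,j}c_{ij}(\phi_j-\phi_i)^2
    =-\frac1{N^2}\sum_i\phi_i(\Delta_N\phi)_i\leq\frac{\lambda+E_N(\phi)}N.
\end{align*}
Since $(z+J_{ij})^2-z^2=2zJ_{ij}+J_{ij}^2$, it follows that for all $t\geq 0$ and all $\eta$
\begin{align*}
  (\partial_t+L^N)(z^2)&=2z\,(\partial_t+L^N)z+\frac12\sum_{i,j}c_{ij}J_{ij}^2\\
   &\leq-2\lambda z^2+4E_N(\phi)+\frac{\lambda+E_N(\phi)}N\;\leq\;5E_N(\phi)+\frac\lambda N.
\end{align*}
Now apply \eqref{dynkin} with $h=z^2$ and $\tau=T\wedge\inf\{t:|Z_t|>r\}$. This gives
$\E Z_\tau^2\leq\E Z_0^2+T(5E_N(\phi)+\lambda/N)$. By right-continuity, $Z_\tau^2\geq r^2$ on the
event $\{\sup_{t\leq T}|Z_t|>r\}$, and the lemma follows.
\end{proof}

\head{Conclusion}
It remains to let $N\to\infty$ and to use density.

\begin{proof}[Proof of theorem~\ref{main}]
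In lemma~\ref{key} we have $E_N(\phi)\to0$ by \eqref{approx}. Also $\E Z_0^2\to0$, because
$|Z_0|\leq2$ and $Z_0\to0$ in probability. So \eqref{goal} holds for eigenfunctions. Now $S_N$ is
a seminorm with $S_N(f)\leq2\|f\|_\infty$, so the functions that satisfy \eqref{goal} form a
closed linear subspace of $C(M)$. It contains the eigenfunctions and is therefore all of $C(M)$.
Finally, by dominated convergence,
\begin{equation*}
  \E\sup_{t\leq T}d_R(\mu^N_t,\mu_t)\leq\sum_{j\geq1}2^{-j}\,\E\bigl[1\wedge S_N(f_j)\bigr]
  \longrightarrow0.
\end{equation*}
As $T$ is arbitrary, \eqref{skor} gives convergence in probability in the Skorokhod topology.
\end{proof}

\end{document}
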